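# Least potential energy at the origin for $D$-dimensional electromagnetic models with a given ghost content

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static potential of a Lorentz-invariant linear electromagnetic model is the Fourier transform of one scalar function. By factorizing this function we find, for every $D\ge4$, the least value of the potential at the origin compatible with prescribed ghost masses and a prescribed positive-norm spectrum. We also find the unique model that attains it. The number of ghosts is assumed finite and the electrostatic energy non-negative, while complex poles, multiple poles and continuous spectra are all allowed. We show that $\kappa$ ghosts can remove the Coulomb singularity if and only if $D\le4\kappa+2$. In four dimensions, a point charge regularized by ghosts of masses $m_j$ has at least the self-energy of a conducting sphere of radius $2\sum_j\mathrm{Re}(1/m_j)$. Lee-Wick electrodynamics exceeds the one-ghost optimum by a factor of two. A weaker bound holds without the positivity assumption.

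## I. INTRODUCTION

Since the work of Bopp, Podolsky, Lee and Wick [1–3], many modifications of Maxwell's theory have been designed to keep the energy of two point charges finite when the charges meet. In the local models, this is paid for with states of negative norm. It is therefore natural to ask how many such ghosts are needed, and how far a given set of ghosts can lower the potential.

Accioly *et al.* [4] reduced the $D$-dimensional electromagnetic potential to a scalar one and applied the reduction to a family of fourth-order models. They found potentials that are finite at the origin for $D=3,4$ and singular in higher dimensions. For the member of the family with a double pole, they inferred the presence of a ghost from a conjecture. The self-energy in these models had been computed in [5].

Related work has dealt mostly with gravity. The singularity is known to cancel in four-dimensional polynomial models with real poles [6] and with complex or degenerate poles [7]. Higher orders of regularity were classified in [8], and the derivative order required in $D$ dimensions is discussed in [9,10]. For polynomial wave operators with simple real zeros, ghosts and normal particles alternate [11]. Spectral representations containing both ghost poles and a continuum are studied in [12,13]. The regularity results just quoted decide whether a given potential is finite. To our knowledge, no earlier work bounds its value over all models having the same ghosts.

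Our first aim is to obtain the optimal bound of this kind, in every dimension $D\ge4$ and without choosing a Lagrangian (Theorem 2). Our second aim is to determine what ghosts imply for the potential more generally: how many are required (Theorem 1), what happens at nonzero distances (Theorem 3), and what remains true when the electrostatic energy is indefinite (Theorem 4).

The tools are known. They are the Krein-Langer theory of functions with finitely many negative squares [14], the factorization of such functions [15–17], and the extremal property of orthogonal polynomials [18]. The same indefinite-metric theory has long been used for point interactions in higher dimensions [19]. Theorem 1 is a fairly direct consequence of the factorization, and for polynomial models with simple real poles it also follows from [9,11]. The main new result is Theorem 2, together with its closed forms.

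Section II sets up the method and counts the ghosts. Section III solves the minimization problem. Section IV treats the models of [4], nonzero distances and indefinite energies, and Sec. V concludes. The integrals are evaluated in the Appendix.

We set $\hbar=c=1$, take the signature $(+,-,\dots,-)$, and write

$$
n=D-1,\qquad \alpha=\frac{D-3}{2},\qquad c_D=\frac{1}{(4\pi)^{\alpha+1}\,\Gamma(\alpha+1)} .
$$

Unless stated otherwise, $D\ge4$.

## II. THE METHOD

### A. The scalar kernel and its ghosts

Consider a Poincaré-invariant model coupled to a conserved external current, and keep the part of the generating functional that is quadratic in the current. The model may contain any number of fields, constraints and radiative corrections. Between conserved currents its propagator reduces to $\eta_{\mu\nu}$ times a function of $s=-k^2$. As in [4], two static charges then have energy $Q_1Q_2V(r)$, where

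$$
V(r)=\int\frac{d^n\mathbf k}{(2\pi)^n}\,e^{i\mathbf k\cdot\mathbf r}\,G(\mathbf k^2),
\qquad
V(0)=c_D\int_0^\infty G(s)\,s^\alpha\,ds . \tag{1}
$$

The first formula is understood in the sense of distributions, and the second holds when its integral converges absolutely. Maxwell's theory has $G=1/s$, which gives

$$
V_C(r)=\frac{\Gamma(\alpha)}{4\pi^{\alpha+1}\,r^{D-3}} .
$$

We make two assumptions on $G\not\equiv0$.

**(A)** $G$ is meromorphic outside $(-\infty,0]$. On $s>0$ it is real and has no poles (no tachyons), and $G(s)\to0$ as $s\to+\infty$ (no contact terms).

**(B)** The kernel

$$
K(s,s')=-\frac{G(s)-\overline{G(s')}}{s-\overline{s'}} \tag{2}
$$

has a finite number $\kappa$ of negative squares. This means that $\kappa$ is the largest number of negative eigenvalues of the Hermitian matrices $[K(s_a,s_b)]$.

We call $\kappa$ the *number of ghosts*. To see why, write $G(s)=\langle\psi,(s+\mathcal M^2)^{-1}\psi\rangle$, where $\mathcal M^2$ is the squared-mass operator on a state space with indefinite metric. By the resolvent identity, $K$ is the Gram kernel of the vectors $(s+\mathcal M^2)^{-1}\psi$. Hence $\kappa$ counts the independent negative-norm states that couple to the current, each Lorentz multiplet being counted once. If $G$ is a positive Källén-Lehmann integral plus finitely many isolated simple poles, then each negative residue and each complex-conjugate pair contributes one to $\kappa$.

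We call a model *stable* if $G(s)\ge0$ for $s>0$, so that no static charge distribution has negative energy. This is automatic, up to the overall sign, for a tachyon-free model whose wave operator $1/G$ is continuous on $s>0$. In particular it holds for all such polynomial models.

### B. Factorization

For a polynomial $p$, put $p^\#(s)=\overline{p(\bar s)}$. We use the following theorem [15,16]; see also Sec. 2.2 of [17], whose variable is $z=-s$.

*A nonzero function that is meromorphic off the real axis and satisfies $G(\bar s)=\overline{G(s)}$ has $\kappa$ negative squares if and only if*

$$
G(s)=\frac{p(s)\,p^\#(s)}{q(s)\,q^\#(s)}\,f(s),\qquad \max(\deg p,\deg q)=\kappa . \tag{3}
$$

*Here $p$ and $q$ are monic, $pp^\#$ and $qq^\#$ have no common zero, and*

$$
f(s)=a_0-bs+\int_{\mathbb R}\Big(\frac1{s+t}-\frac t{1+t^2}\Big)d\nu(t)\not\equiv0, \tag{4}
$$

*with $a_0$ real, $b\ge0$, $\nu\ge0$ and $\int d\nu/(1+t^2)<\infty$. The factors $pp^\#$, $qq^\#$ and $f$ are unique.*

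On the real axis $f$ can have only simple poles with positive residues. Therefore nonreal poles, multiple poles and negative residues of $G$ all come from zeros of $qq^\#$. We draw four consequences from (A).

1. On $s>0$, the function $f$ can have poles only at zeros of $p$. So the part of $\nu$ on $t<0$ consists of finitely many atoms, located where $p(-t)=0$.

2. For large $s$, we have $f'=-b-\int d\nu/(s+t)^2\le0$. If $f(\infty)\neq0$, then $|f|$ is bounded below at large $s$. If $f(\infty)=0$, integrating $f'$ gives $f=\int d\nu/(s+t)$ with $\nu\ne0$. In either case $G$ has a fixed sign at large $s$, and for some $c>0$

$$
|G(s)|\ge c\,s^{2\deg p-2\deg q-1}. \tag{5}
$$

3. Since $G\to0$, Eq. (5) forces $\deg p\le\deg q=\kappa$. We may thus write

$$
q(s)=\prod_{j=1}^\kappa(s+m_j^2). \tag{6}
$$

The $m_j$ are the *ghost masses*, with one entry for each complex-conjugate pair. The polynomial $q$ cannot vanish on $s>0$, since $f$ would then have a double zero there, which (4) excludes. We assume that the ghosts are massive, and choose $\mathrm{Re}\,m_j>0$. Then $G=O(1/s)$ as $s\to0^+$, so (1) has no infrared divergence.

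4. By Stieltjes inversion, the spectral measure $\pi^{-1}\mathrm{Im}\,G(-t-i0)\,dt$ away from the ghosts is

$$
d\rho(t)=\Big|\frac{p(-t)}{q(-t)}\Big|^2d\nu(t),\qquad t\ge0,\quad t\ne m_j^2 . \tag{7}
$$

This is the positive-norm spectrum. Its atom $Z=\rho(\{0\})$ is the photon residue, which equals one when the Coulomb law holds at large distances.

In a stable model $f\ge0$ on $s>0$, so $f$ has no poles there, and it decreases to a finite limit $a\ge0$. Equation (4) then becomes

$$
f(s)=a+\int_{[0,\infty)}\frac{d\nu(t)}{s+t},\qquad a\ge0 . \tag{8}
$$

### C. The number of ghosts required

Let $\kappa_D$ be the least integer with $2\kappa_D>\alpha$, that is,

$$
\kappa_D=\Big\lfloor\frac{D+1}{4}\Big\rfloor .
$$

**Theorem 1.** *If $V$ is bounded near the origin, then $\int_0^\infty|G|s^\alpha ds<\infty$ and*

$$
\deg p\le\kappa-\kappa_D . \tag{9}
$$

*A model with $\kappa$ ghosts and a potential bounded near the origin exists if and only if $D\le4\kappa+2$.*

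*Proof.* Pair $V$ with the heat kernel $g_\tau=(4\pi\tau)^{-n/2}e^{-r^2/4\tau}$:

$$
\langle V,g_\tau\rangle=c_D\int_0^\infty G(s)\,e^{-\tau s}s^\alpha\,ds .
$$

The left side stays bounded as $\tau\to0$. Indeed, $V$ is bounded near the origin, and away from the origin $g_\tau\to0$ in the Schwartz topology.

Since $G$ has a fixed sign at large $s$, monotone convergence gives $\int_0^\infty|G|s^\alpha ds<\infty$. By (5), this requires $2(\kappa-\deg p)>\alpha$, which is (9). In particular $2\kappa>\alpha$, that is, $D\le4\kappa+2$.

Conversely, $G=s^{-1}(1+s/m^2)^{-2\kappa}$ has $\kappa$ ghosts by (3), and $Gs^\alpha$ is integrable when $2\kappa>\alpha$. ∎

One ghost thus suffices up to $D=6$, two up to $D=10$, and three up to $D=14$. Additional normal fields or continua cannot lower these numbers. Gauge symmetry cannot lower them either, because $G$ is defined through conserved currents.

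The argument uses only large momenta. The count therefore holds also for $D=2,3$ and for massless ghosts, once the region $|\mathbf k|<1$ is removed from (1). Applying it to $s^iG$ shows that $(\nabla^2)^iV$ can be bounded near the origin if and only if $D+2i\le4\kappa+2$.

## III. LEAST VALUE OF THE $D$-DIMENSIONAL POTENTIAL AT THE ORIGIN

Fix ghost masses $m_1,\dots,m_\kappa$ with $\kappa\ge\kappa_D$, and set

$$
d=\kappa-\kappa_D,\qquad w(s)=\frac{s^\alpha}{|q(s)|^2}\quad(s>0).
$$

Since $2\kappa_D>\alpha$, the weight $w$ has finite moments up to order $2d-1$. Hence there is a unique monic real polynomial $P$ of degree $d$ such that

$$
\int_0^\infty P(s)\,u(s)\,w(s)\,ds=0\qquad\text{whenever }\deg u<d . \tag{10}
$$

For $d=0$ we have $P=1$.

All $d$ zeros of $P$ lie in $(0,\infty)$. Otherwise, the product $u$ of the linear factors at which $P$ changes sign on $(0,\infty)$ would violate (10). We may therefore define, for $t\ge0$,

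$$
\ell(t)=c_D\,\frac{|q(-t)|^2}{P(-t)^2}\int_0^\infty\frac{P(s)^2\,w(s)}{s+t}\,ds . \tag{11}
$$

This function is finite and non-negative, and it depends only on $D$ and the ghost masses. Up to normalization, it is the error of the multipoint Padé approximant to the Stieltjes transform of $s^\alpha$, with double nodes at the ghosts [20].

**Theorem 2.** *Every stable model with ghost masses $m_1,\dots,m_\kappa$ and positive-norm spectrum $\rho$ satisfies*

$$
V(0)\ \ge\ \int\ell(t)\,d\rho(t). \tag{12}
$$

*Conversely, let $\rho\neq0$ be any positive measure on $[0,\infty)\setminus\{m_j^2\}$ for which the right side is finite. Then exactly one stable model with these ghosts and this spectrum attains equality, namely*

$$
G_*(s)=\frac{P(s)^2}{q(s)\,q^\#(s)}\int\frac{|q(-t)|^2}{P(-t)^2}\,\frac{d\rho(t)}{s+t}. \tag{13}
$$

*Proof.* We may assume $V(0)<\infty$, so that $\deg p\le d$ by Theorem 1. For each $t\ge0$, write

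$$
p(s)=\frac{p(-t)}{P(-t)}\,P(s)+(s+t)\,u_t(s),\qquad \deg u_t<d .
$$

Multiply $|p|^2$ by $w/(s+t)$ and integrate. The cross term vanishes by (10), which leaves

$$
\int_0^\infty\frac{|p|^2w}{s+t}\,ds
=\frac{|p(-t)|^2}{P(-t)^2}\int_0^\infty\frac{P^2w}{s+t}\,ds+\int_0^\infty(s+t)\,|u_t|^2w\,ds . \tag{14}
$$

Now insert (3) and (8) into (1). All terms are non-negative, so the integrations may be interchanged:

$$
V(0)=c_D\,a\int_0^\infty|p|^2w\,ds+c_D\int d\nu(t)\int_0^\infty\frac{|p|^2w}{s+t}\,ds . \tag{15}
$$

Discard the term containing $a$, the last term of (14), and any atoms of $\nu$ at the points $m_j^2$. By (7) and (11), what remains is $\int\ell\,d\rho$. This proves (12).

Equality requires all three discarded contributions to vanish. The first gives $a=0$, and hence $\nu\neq0$. The second then gives $u_t=0$ for some $t$, so $p=P$ because both are monic. The third says that $\nu$ has no atoms at the points $m_j^2$. Equation (7) now determines $\nu$, and we obtain (13).

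It remains to check that (13) is admissible. The integral in (11) is at least a positive constant times $1/(1+t)$. Finiteness of $\int\ell\,d\rho$ therefore makes the integral in (13) converge, and this integral tends to zero as $s\to\infty$. The polynomials $P^2$ and $qq^\#$ have no common zero, and $\deg P\le\kappa$. So (13) is a factorization of the form (3), with the required ghosts and spectrum. It is non-negative on $s>0$, and (15) gives equality in (12). ∎

Keeping only the photon in (12), we obtain $V(0)\ge Z\,\ell(0)$. By (14),

$$
\ell(0)=c_D\min_{\substack{\deg p\le d\\ p(0)=1}}\int_0^\infty\frac{|p(s)|^2\,s^{\alpha-1}\,ds}{\prod_j|1+s/m_j^2|^2}, \tag{16}
$$

where $p$ is now normalized at the origin. For $Z=1$, this value is attained by the local gauge-invariant Lagrangian

$$
\mathcal L_*=-\frac14F_{\mu\nu}\,\frac{q(\Box)\,q^\#(\Box)}{|q(0)|^2}\,F^{\mu\nu}-J^\mu\,\frac{P(\Box)}{P(0)}\,A_\mu . \tag{17}
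$$

We next give the closed forms. They are derived in the Appendix and use the notation

$$
R=2\sum_j\mathrm{Re}\frac1{m_j},\qquad R_3=2\sum_j\mathrm{Re}\frac1{m_j^3},\qquad
B(\mu)=\prod_j\Big|\frac{m_j-\mu}{m_j+\mu}\Big|^2 .
$$

### A. $D=4$

For arbitrary ghost masses,

$$
\ell(\mu^2)=\frac{\mu}{2\pi}\,\frac{B(\mu)}{1-B(\mu)},\qquad \ell(0)=\frac1{4\pi R}. \tag{18}
$$

With $Z=1$, the self-energy of a point charge therefore obeys

$$
\boxed{\ \frac{Q^2}{2}\,V(0)\ \ge\ \frac{Q^2}{8\pi R},\qquad R=2\sum_j\mathrm{Re}\frac1{m_j}.\ } \tag{19}
$$

The right side is the energy of a conducting sphere of radius $R$. The bound is attained for every choice of the $m_j$. Each further normal particle, of mass $\mu$ and residue $z$, raises the least value of $V(0)$ by exactly $z\,\ell(\mu^2)$.

### B. $D=6$

Put $\tilde B(\mu)=B(\mu)(1+R\mu)/(1-R\mu)$. Then

$$
\ell(\mu^2)=\frac{\mu^3}{12\pi^2}\,\frac{\tilde B(\mu)}{\tilde B(\mu)-1},\qquad
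\ell(0)=\frac1{8\pi^2(R^3-R_3)} . \tag{20}
$$

This also has a four-dimensional meaning. In $D=4$, the effective charge density $-\nabla^2V$ has central value $c_4\int Gs^{3/2}ds$, which is $6\pi$ times the six-dimensional $V(0)$ for the same $G$. Every stable four-dimensional model therefore satisfies the sharp bound

$$
-\nabla^2V(0)\ \ge\ \frac{3Z}{4\pi(R^3-R_3)} . \tag{21}
$$

### C. Arbitrary $D$

Suppose that every ghost has $|m_j|\ge\Lambda$. Then

$$
V(0)\ \ge\ Z\,C_{D,\kappa}\,\Lambda^{D-3}\ \ge\ Z\,V_C\!\Big(\frac{2\kappa}{\Lambda}\Big), \tag{22}
$$

where

$$
C_{D,\kappa}=\frac{\Gamma(\alpha)}{(4\pi)^{\alpha+1}}\,
\frac{\Gamma(\kappa-\kappa_D+1)\,\Gamma(\kappa+\kappa_D-\alpha)}{\Gamma(\kappa+\kappa_D)\,\Gamma(\kappa-\kappa_D+\alpha+1)} . \tag{23}
$$

The first inequality is sharp for all $D$ and $\kappa\ge\kappa_D$, with equality for (17) when all $m_j=\Lambda$. The second is an equality for $D=4,5$, and is asymptotically sharp as $\kappa\to\infty$ in every dimension. For example,

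$$
C_{4,\kappa}=\frac1{8\pi\kappa},\qquad C_{5,\kappa}=\frac1{16\pi^2\kappa^2},\qquad C_{6,\kappa}=\frac1{16\pi^2\kappa(4\kappa^2-1)} .
$$

When the masses are very different, a more useful estimate is

$$
V(0)\ \ge\ Z\int_{|\mathbf k|<\pi/(2R')}\frac{d^n\mathbf k}{(2\pi)^n\,\mathbf k^2},\qquad R'=2\sum_j\frac1{|m_j|}. \tag{24}
$$

Thus no stable model lowers $V(0)$ more than a momentum cutoff at $\pi/(2R')$ would.

## IV. GHOSTS AND THE SIZE OF THE POTENTIAL

### A. The fourth-order models

The models of [4] have

$$
G=\frac{m^2}{(s+m_+^2)(s+m_-^2)},\qquad m_\pm^2=\frac{m^2}{2}\Big(1\pm\sqrt{1-4M^2/m^2}\Big),
$$

with $0\le4M^2\le m^2$. Throughout this range,

$$
G(s)=\frac1{(s+m_+^2)^2}\Big[m^2+\frac{m^2(m_+^2-m_-^2)}{s+m_-^2}\Big], \tag{25}
$$

which has the form (3), (8). Each of these models therefore has exactly one ghost, of mass $m_+$. This includes the double-pole case $4M^2=m^2$, for which no conjecture is needed.

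Equation (25) also locates the divergence found in [4] for $D\ge5$. In $D=5,6$ it comes entirely from the constant $a=m^2$, which contributes $c_Dm^2\int s^\alpha(s+m_+^2)^{-2}ds$ to (15). For $M=0$, removing this constant replaces Lee-Wick electrodynamics by

$$
\mathcal L_*=-\frac14F_{\mu\nu}\Big(1+\frac{\Box}{m^2}\Big)^2F^{\mu\nu}-J^\mu A_\mu . \tag{26}
$$

This model still has one ghost of mass $m$, but its potential is finite up to $D=6$. In $D=4$ it gives $V(0)=m/8\pi$, half of the Lee-Wick value $m/4\pi$.

### B. Nonzero distances

When the ghosts are real and as few as possible, a single model is extremal at all distances.

**Theorem 3.** *Consider a stable model with $V(0)<\infty$, $Z>0$, and exactly $\kappa_D$ ghosts, all of real mass. Let $V_*$ be the potential of $G_*=Zs^{-1}\prod_j(1+s/m_j^2)^{-2}$. Then, for all $r>0$,*

$$
V(r)\ge V_*(r)>0,\qquad -V'(r)\ge-V_*'(r)>0 . \tag{27}
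$$

*Proof.* By (9), $p=1$. Equations (3), (7) and (8) then give

$$
G-G_*=\frac1{q(s)^2}\Big[a+\int_{(0,\infty)}\frac{d\nu(t)}{s+t}\Big].
$$

Both this difference and $G_*$ are positive combinations of products of factors $1/(s+t)=\int_0^\infty e^{-\tau(s+t)}d\tau$ with $t\ge0$. Hence each equals $\int e^{-\tau s}d\eta(\tau)$ for some positive measure $\eta$ on $(0,\infty)$. The corresponding potentials are $\int g_\tau(r)\,d\eta(\tau)$, and every $g_\tau$ is positive and strictly decreasing in $r$. ∎

For instance, in $D=4$ every such model with $Z=1$ and one ghost of mass $m$ satisfies

$$
V(r)\ge\frac1{4\pi r}\Big[1-\Big(1+\frac{mr}2\Big)e^{-mr}\Big].
$$

### C. Models that are not stable

Stability cannot be dropped from Theorem 2. In $D=4$, the kernel

$$
G=\frac1s+\frac1{s+\mu^2}-\frac2{s+m^2}
$$

has one ghost and $V(0)=(2m-\mu)/4\pi$, which vanishes at $\mu=2m$. Nevertheless, the potential cannot be small everywhere.

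Fix a smooth radial function $\chi\ge0$, supported in the unit ball of $\mathbb R^n$, with $\int\chi=1$. Put $\gamma=\|\nabla^2\chi\|_{L^1}$, a constant that depends only on $D$ once $\chi$ is chosen.

**Theorem 4.** *Every model satisfying (A) and (B) with $\kappa\ge1$ massive ghosts, whether stable or not, obeys*

$$
\operatorname*{ess\,sup}_{r>0}|V(r)|\ \ge\ \frac Ze\,V_C(R_1),\qquad
R_1=\sqrt{8\gamma}\,\Big(\sum_j|m_j|^{-2/3}\Big)^{3/2}. \tag{28}
$$

*Proof.* Let $h\ge0$ be smooth, with compact support not containing the origin. In momentum space, the pairing of $V$ with $q(-\nabla^2)q^\#(-\nabla^2)h$ is the pairing of $|p|^2f$ with the Fourier transform of $h$. Insert (4). Fubini's theorem applies because, for $t\ge0$,

$$
\Big|\frac1{s+t}-\frac t{1+t^2}\Big|\le\frac{s+1/s}{1+t^2}.
$$

Polynomials in $s$ contribute nothing, since $h$ vanishes near the origin. Moreover, $|p(s)|^2/(s+t)$ differs from $|p(-t)|^2/(s+t)$ by a polynomial. The atoms at $t<0$ therefore drop out, and

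$$
\big\langle V,\,q(-\nabla^2)q^\#(-\nabla^2)h\big\rangle
=\int_{[0,\infty)}|p(-t)|^2\,\langle Y_t,h\rangle\,d\nu(t)\ \ge\ Z\,|q(0)|^2\,\langle V_C,h\rangle . \tag{29}
$$

Here $Y_t>0$ is the Yukawa potential with squared mass $t$, and $Y_0=V_C$.

Now put

$$
S=\sum_j|m_j|^{-2/3},\qquad \delta_j=\sqrt{2\gamma S}\,|m_j|^{-2/3},\qquad \chi_j(\mathbf x)=\delta_j^{-n}\chi(\mathbf x/\delta_j).
$$

Choose $h$ to be the convolution $\chi_1*\chi_1*\cdots*\chi_\kappa*\chi_\kappa$, translated to a point $\mathbf x_0$. Its support lies in a ball of radius $2\sum_j\delta_j=R_1$. For $|\mathbf x_0|>R_1$, the mean value property gives $\langle V_C,h\rangle=V_C(|\mathbf x_0|)$.

Let each of the $2\kappa$ differential factors act on its own copy of $\chi_j$. Young's inequality gives

$$
\frac{\|q(-\nabla^2)q^\#(-\nabla^2)h\|_{L^1}}{|q(0)|^2}\le\prod_j\Big(1+\frac{\gamma}{\delta_j^2|m_j|^2}\Big)^2\le e,
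$$

because $\sum_j\gamma/(\delta_j^2|m_j|^2)=1/2$. Substituting in (29) and letting $|\mathbf x_0|\downarrow R_1$ proves (28). ∎

A bounded potential with a Coulomb tail thus always forces an upper bound on the mass of the lightest ghost, at fixed $\kappa$. We do not claim that (28) is sharp.

### D. Comment

Nonlocal kernels $G=e^{-H(s)}/s$, with $H$ real, entire and nonconstant, have no ghost poles, but they do not contradict Theorem 1. They have $\kappa=\infty$. Indeed, if $\kappa$ were finite, the function $f$ in (3) would be meromorphic in the whole plane with finitely many poles. By (4) it would be rational, and so would $G$, which is false. Our bounds do not cover these models or infinite towers of ghosts.

## V. FINAL REMARKS

The correspondence of [4] computes the potential of a given model from a scalar kernel. Factorizing that kernel has allowed us to optimize over all models with the same ghosts. A finite potential needs $\lfloor(D+1)/4\rfloor$ ghosts. For stable models, its least value at the origin is exactly $\int\ell\,d\rho$, attained only by (13).

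The bounds can be read as limits on ghost masses. Suppose, in a stable four-dimensional model, that the classical self-energy of the electron does not exceed its rest energy $m_e$. Then (19) requires a ghost with

$$
|m_j|\le\frac{4\kappa\,m_e}{\alpha_{\rm em}}\approx280\,\kappa\ \text{MeV}.
$$

If all ghosts are heavier than this, the classical bare mass must be negative, whatever the rest of the model may be.

Only the representation (1) was used. The results therefore apply to the Newtonian potential of linearized higher-derivative gravity as well, after reversing the overall sign, whenever its kernel satisfies the stated hypotheses.

One question is left open. The inequality $V(0)\ge Z\,V_C(R')$ holds for $D=4$ by (18). It holds for $D=6$ by (20) and the replacement $m_j\to|m_j|$ used in the Appendix. By (22), it also holds in every dimension when all $|m_j|$ are equal. In the remaining cases we have proved it only with the smaller constant in (24), although (16) still gives the exact minimum.

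## APPENDIX: EVALUATION OF $\ell$

### 1. Derivation of (18) and (20)

Let $\epsilon=0$ for $D=4$ and $\epsilon=1$ for $D=6$. In both cases $\alpha=\epsilon+\frac12$ and $d=\kappa-1$. Define the real polynomials

$$
A(\mu)=\prod_j(m_j+\mu)(\bar m_j+\mu),\qquad \tilde A(\mu)=(1-R\mu)^\epsilon A(\mu).
$$

Then $|q(k^2)|^2=A(ik)A(-ik)$ and $A'(0)/A(0)=R$. For $\epsilon=1$, the polynomial $\tilde A$ therefore has no linear term. So in both cases

$$
\tilde A(\mu)-\tilde A(-\mu)=2\mu^{2\epsilon+1}\hat P(-\mu^2) \tag{A1}
$$

defines a polynomial $\hat P$. Its degree is exactly $\kappa-1$, because $\sum_j\mathrm{Re}\,m_j>0$ and $R>0$.

Substitute $s=k^2$, use (A1) at $\mu=ik$, and combine the two resulting terms by $k\to-k$. This gives

$$
\int_0^\infty\hat P\,u\,w\,ds=\frac{(-1)^\epsilon}{i}\int_{-\infty}^\infty\frac{k\,u(k^2)\,(1-iRk)^\epsilon}{A(-ik)}\,dk . \tag{A2}
$$

The zeros of $A(-ik)$ lie in the lower half-plane. If $u$ is a polynomial of degree at most $\kappa-2$, the integrand is $O(k^{-2})$, and closing the contour above gives zero. Hence $\hat P$ is proportional to $P$. The construction is closely related to Newman's rational approximation of $|x|$ [21].

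Next take $u=1/(s+\mu^2)$ with $\mu>0$. The residue at $k=i\mu$ shows that (A2) equals $(-1)^\epsilon\pi(1+R\mu)^\epsilon/A(\mu)$. Since $[\hat P(s)-\hat P(-\mu^2)]/(s+\mu^2)$ is a polynomial of degree less than $d$, Eq. (10) gives

$$
\int_0^\infty\frac{\hat P^2w}{s+\mu^2}\,ds=\hat P(-\mu^2)\int_0^\infty\frac{\hat P\,w}{s+\mu^2}\,ds .
$$

Inserting this in (11), with $|q(-\mu^2)|^2=A(\mu)A(-\mu)$, we find

$$
\ell(\mu^2)=(-1)^\epsilon\,2\pi c_D\,\mu^{2\epsilon+1}\,\frac{\tilde A(-\mu)}{\tilde A(\mu)-\tilde A(-\mu)} .
$$

As $c_4=1/4\pi^2$ and $c_6=1/24\pi^3$, this is (18) or (20). The values at $\mu=0$ follow from

$$
\ln B=-2R\mu-\tfrac23R_3\mu^3+O(\mu^5),\qquad \ln\tilde B=\tfrac23(R^3-R_3)\mu^3+O(\mu^5).
$$

### 2. Derivation of (22)

For $s>0$ we have

$$
|1+s/m_j^2|\le1+s/|m_j|^2\le1+s/\Lambda^2 .
$$

Replacing $m_j$ by $|m_j|$, or by $\Lambda$, can therefore only decrease (16). With all masses equal to $\Lambda$, put $s=\Lambda^2x/(1-x)$ and $p(s)=\tilde p(x)/(1-x)^d$. Then

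$$
\ell(0)=c_D\Lambda^{2\alpha}\min_{\substack{\deg\tilde p\le d\\ \tilde p(0)=1}}\int_0^1|\tilde p(x)|^2\,x^{\beta}(1-x)^{\beta'}dx,
$$

with $\beta=\alpha-1>-1$ and $\beta'=2\kappa_D-\alpha-1>-1$. The minimum is the reciprocal of the Jacobi reproducing kernel at the endpoint. By Eq. (4.5.3) of [18], it equals

$$
\frac{\Gamma(\beta+1)\,\Gamma(\beta+2)\,d!\,\Gamma(d+\beta'+1)}{\Gamma(d+\beta+2)\,\Gamma(d+\beta+\beta'+2)} .
$$

This gives (23).

The ratios

$$
\frac{\Gamma(\kappa+\kappa_D)}{\Gamma(\kappa-\kappa_D+1)}\qquad\text{and}\qquad\frac{\Gamma(\kappa-\kappa_D+\alpha+1)}{\Gamma(\kappa+\kappa_D-\alpha)}
$$

are products of $2\kappa_D-1$ and $D-2-2\kappa_D\ge0$ positive factors, respectively. In each product the factors have arithmetic mean $\kappa$. By the arithmetic-geometric mean inequality, the two products together are at most $\kappa^{D-3}$. This is the second inequality in (22).

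### 3. Derivation of (24)

Replace $m_j$ by $b_j=|m_j|$ in (16), and put

$$
F(k)=\frac{p(k^2)}{\prod_j(1-ik/b_j)^2}.
$$

The integral in (16) becomes $2\int_0^\infty k^{2\alpha-1}|F|^2dk$.

Let $v_1,\dots,v_{2\kappa}$ list each $b_j$ twice. Since $d\le\kappa-1$, the function $F$ lies in the span of the Malmquist-Takenaka functions

$$
e_l(k)=\frac{\sqrt{v_l/\pi}}{v_l-ik}\prod_{l'<l}\frac{v_{l'}+ik}{v_{l'}-ik},\qquad l=1,\dots,2\kappa,
$$

which are orthonormal in $L^2(\mathbb R)$. They satisfy $\sum_l|e_l(k)|^2\le R'/\pi$. By the Cauchy-Schwarz inequality,

$$
|F(k)|^2\le U\equiv\frac{2R'}{\pi}\int_0^\infty|F|^2dk ,
$$

and $U\ge|F(0)|^2=1$.

On $(0,\infty)$, the function $|F|^2$ is thus bounded by $U$ and has integral $U\pi/(2R')$. The weight $k^{2\alpha-1}$ is nondecreasing for $D\ge4$, so the weighted integral is least when all of this mass sits at small $k$:

$$
\int_0^\infty k^{2\alpha-1}|F|^2dk\ \ge\ U\int_0^{\pi/(2R')}k^{2\alpha-1}dk\ \ge\ \int_0^{\pi/(2R')}k^{2\alpha-1}dk .
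$$

Multiplying by $2Zc_D$ gives (24).
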